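\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\sv{\mathrm{sv}}
\newcommand\sep{\mathrm{sep}}
\newcommand\Yes{\mathrm{Yes}}
\newcommand\No{\mathrm{No}}
\DeclareMathOperator{\lcm}{lcm}

\title{Determinising Self-Verifying Automata\\ over the Unary Alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the cost of making a self-verifying finite
automaton (SVFA) deterministic when the alphabet has one letter.
Let $\Lambda(n)=(\ln n)^{2/3}/\ln\ln n$ and $\gamma=(3/16)^{1/3}$.
There are three main results.

(1) In the worst case, the smallest DFA equivalent to a unary
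$n$-state SVFA has
\[
  \exp\bigl(n^{1/3}\cdot e^{(\gamma+o(1))\Lambda(n)}\bigr)
\]
states. The same formula gives the cost of separating the languages of
two disjoint unary $n$-state NFAs by a DFA. Thus neither the lower
bound $\exp(\Omega((n\ln^2 n)^{1/3}))$ of Geffert and Pighizzini (2012)
nor the upper bound $\exp(O((n\ln n)^{1/2}))$ of Chrobak (1986) is tight.

(2) Suppose that $A_1,B_1,\ldots,A_k,B_k$ are residue classes with
moduli at most $M$ and that $A_i$ meets $B_j$ exactly when $i=j$.
The largest possible $k$ is $M\cdot e^{(c+o(1))\Lambda(M)}$ with
$c=\frac94\cdot 2^{2/3}$. This accounts for the second factor in (1).

(3) For unambiguous automata that factor is much smaller: their
determinisation costs $\exp((1+o(1))(n\ln^2 n/4)^{1/3})$ states.
This is also the longest period of a $0$-$1$-valued linear recurrence
of order $n$, and of a multiple tiling of the integers by a multiset
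of diameter at most $n$.
\end{abstract}

\section{Introduction}\label{sec:intro}

\noindent
This paper is about unary languages for which both membership and
non-membership can be certified by a small nondeterministic finite
automaton (NFA). The question is how large a deterministic finite
automaton (DFA) for such a language has to be. The usual model is the
self-verifying finite automaton (SVFA) of \v Duri\v s, Hromkovi\v c,
Rolim and Schnitger \cite{DHRS97}. Each of its runs answers ``yes'',
``no'' or ``don't know''. No run gives a wrong answer, and on every word
some run gives the right one. For alphabets with at least two letters,
Jir\'askov\'a and Pighizzini \cite{JP11} found the exact cost of
determinising an $n$-state SVFA, which is of order $3^{n/3}$.
The unary case remained open.

Below, the \emph{exponent} of a number of states or of a period is its
natural logarithm. Furthermore,
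\[
  \Lambda(n)=\frac{(\ln n)^{2/3}}{\ln\ln n},\qquad
  \gamma=\Bigl(\frac{3}{16}\Bigr)^{1/3}=0.572\ldots,\qquad
  G(n)=\Bigl(\frac{n\ln^2 n}{4}\Bigr)^{1/3}.
\]
Note that $e^{\Lambda(n)}$ grows faster than every power of $\ln n$ and
more slowly than every positive power of $n$.

Chrobak \cite{Ch86} showed that the exponent for determinising
arbitrary unary NFAs is $\Theta((n\ln n)^{1/2})$. This is also an upper
bound for SVFAs. Geffert and Pighizzini \cite{GP12} constructed unary
SVFAs which need the exponent $\Omega((n\ln^2n)^{1/3})$. Their automata
are unambiguous, and Okhotin \cite{Ok12} proved that
$\Theta((n\ln^2n)^{1/3})$ is the right exponent for unambiguous finite
automata (UFAs). So one might expect the same answer for SVFAs.
The present work improves both bounds and shows that the exponent is
\[
  n^{1/3}\cdot e^{(\gamma+o(1))\Lambda(n)}.
\]
Hence the right power of $n$ is $1/3$, but the cost for SVFAs exceeds
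every polynomial in the cost for UFAs. The upper bound holds more
generally for separating two disjoint unary NFAs by a DFA.

The starting point is the algorithm of Czerwi\'nski, D\k ebski, Gogasz,
Hoi, Jain, Skrzypczak, Stephan and Tan \cite{CDG23} for comparing unary
NFAs. They observed that few cycles of an NFA can have a length with two
large prime factors. The primes of these cycles and all small primes
fit into one modulus $r$ with exponent $O((n\ln n)^{1/3})$. Once the
input is fixed modulo $r$, each cycle depends on at most one further
prime, and these primes are independent by the Chinese Remainder
Theorem. In \cite{CDG23} this decomposition is used to avoid
determinisation. Here it is used to bound the number of primes which a
DFA has to keep track of. Each such prime gives a pair of residue
classes $A_i,B_i$, and $A_i$ meets $B_j$ exactly when $i=j$.

This leads to an arithmetic version of the set-pair problem of
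Bollob\'as \cite{Bo65}, which is solved in Section~\ref{sec:pairs}.
The upper bound assigns disjoint random events to the pairs, as in the
usual proofs of the inequalities of Bollob\'as and of Tuza \cite{Tu87}.
The lower bound is modelled on the monotone address function of Wegener
\cite{We85}. The new feature on both sides is that a prime $p$ supplies
a whole sequence of base-$p$ digits, which a residue class can only fix
in order. The best systems use about $\sqrt p$ digits for each of about
$\Lambda(n)$ primes $p$.

The same decomposition applies to the roots of a linear recurrence.
It shows that the longest period of a $0$-$1$-valued recurrence of
order $n$ has the exponent $(1+o(1))G(n)$, and it gives the constant in
Okhotin's theorem. It also settles the asymptotics of the exponent for
multiple tilings of the integers by a multiset of diameter $n$.
Steinberger \cite{St05a,St05b} studied their periods and gave examples
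with the exponent $\Omega((n\ln n)^{1/3})$. The upper bounds of
Kolountzakis \cite{Ko03} and Ruzsa \cite{Ru06} have the exponent
$n^{1/2+o(1)}$, and Bir\'o \cite{Bi05} obtained $n^{1/3+o(1)}$ for
ordinary tilings. Table~\ref{tab:results} lists the earlier and the
new bounds.

\begin{table}[t]
\caption{Bounds on the exponent. For each problem, the first line is
earlier work and the second line is proven here.}
\label{tab:results}
\begin{center}\small
\begin{tabular}{|l|c|c|c|c|}
\hline
Problem & Lower Bound & Source & Upper Bound & Source\\
\hline
SVFA to DFA, and & $\Omega((n\ln^2n)^{1/3})$ & \cite{GP12}
  & $O((n\ln n)^{1/2})$ & \cite{Ch86}\\
separation by DFA & $n^{1/3}e^{(\gamma-o(1))\Lambda(n)}$
  & Theorem~\ref{th:lower}
  & $n^{1/3}e^{(\gamma+o(1))\Lambda(n)}$ & Theorem~\ref{th:upper}\\
\hline
UFA to DFA & $\Omega(G(n))$ & \cite{GP12,Ok12} & $O(G(n))$ & \cite{Ok12}\\
  & $(1-o(1))G(n)$ & Theorem~\ref{th:ufalower}
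  & $(1+o(1))G(n)$ & Corollary~\ref{co:three}\\
\hline
Period of a & $\Omega((n\ln n)^{1/3})$ & \cite{St05a}
  & $n^{1/2+o(1)}$ & \cite{Ko03,Ru06}\\
multiple tiling & $(1-o(1))G(n)$ & Theorem~\ref{th:ufalower}
  & $(1+o(1))G(n)$ & Corollary~\ref{co:three}\\
\hline
\end{tabular}
\end{center}
\end{table}

\section{Details of the Notions and Tools Used}\label{sec:tools}

\noindent
Three things are needed in the later sections.
\begin{itemize}
\item Unary automata can be translated into residue classes and back.
\item The prime number theorem evaluates the sums over primes which
  determine the constants.
\item A core modulus leaves at most one further prime in each cycle
  length.
\end{itemize}

\subsection{Finite Automata and Residue Classes}\label{sec:automata}

\noindent
All automata are unary, and the word of length $z$ is identified with
$z\in\N=\{0,1,\ldots\}$. An NFA has one start state. Allowing several
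would save at most one state and does not affect the results. A UFA is
an NFA with at most one accepting run on each word. An SVFA is an NFA
with two disjoint sets of states, called accepting and rejecting, such
that each word has a run ending in one of these sets and no word has
runs ending in both. Its language consists of the words with an
accepting run.

Let $\sv(n)$ be the least number such that the language of every SVFA
with at most $n$ states has a DFA with at most $\sv(n)$ states.
A DFA \emph{separates} $L$ from $H$ if it accepts all words in $L$ and
none in $H$. Let $\sep(n)$ be the least number such that any two
disjoint languages, each given by an NFA with at most $n$ states, are
separated by a DFA with at most $\sep(n)$ states. An SVFA gives NFAs of
the same size for its language and for the complement. Thus
\begin{equation}\label{eq:svsep}
  \sv(n)\le\sep(n).
\end{equation}

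A \emph{residue class} with \emph{modulus} $m\ge1$ is a set $x+m\Z$.
The classes $x+a\Z$ and $x'+b\Z$ meet iff $x\equiv x'$ modulo
$\gcd(a,b)$. The Chrobak Normal Form is used in the following way.

\begin{propo}[Chrobak \cite{Ch86}, see also To \cite{To09}]
\label{prop:chrobak}
For every $n$-state NFA there are a number $n_0=O(n^2)$ and finitely
many residue classes, whose distinct moduli add up to at most $n$, such
that a word $z\ge n_0$ is accepted iff it lies in one of these classes.
\end{propo}

\noindent
For the other direction, suppose that finitely many residue classes are
given, each called a yes class or a no class. Suppose that they cover
$\Z$ and that no yes class meets a no class. For each modulus $m$ which
occurs, take one cycle with the states $0,1,\ldots,m-1$. Its state $s$
is accepting if $s+m\Z$ is a yes class and rejecting if $s+m\Z$ is a no
class. Add a start state which gives the correct answer for the word $0$
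and has a transition to the state $1\bmod m$ of each cycle. This
\emph{cycle automaton} is an SVFA, and its size is one more than the sum
of the distinct moduli. If the yes classes are pairwise disjoint, then
it has at most one accepting run on each word.

If $f:\Z\to\{0,1\}$ is periodic, then the length of the reachable cycle
of any DFA for $\{z\in\N:f(z)=1\}$ is a period of $f$. So the DFA has at
least as many states as the least period of $f$. If $W$ is a period of
$f$, the prime $q$ divides $W$, and $W/q$ is not a period, then $q$
divides the least period.

\subsection{Sums over Primes}

\noindent
The letters $p$ and $q$ always denote primes, $\pi(y)$ is the number of
primes up to $y$, and $\varphi$ is Euler's function. The prime number
theorem and partial summation give
\begin{equation}\label{eq:pnt}
  \pi(y)\sim\frac{y}{\ln y},\qquad
  \sum_{p\le y}\ln p\sim y,\qquad
  \sum_{p\le y}\sqrt{p-1}\sim\sum_{p\le y}\sqrt p
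     \sim\frac{2y^{3/2}}{3\ln y},
\end{equation}
as well as
\begin{equation}\label{eq:pnt2}
  \sum_{p\le y}\ln\frac yp=\int_2^y\frac{\pi(s)}{s}\,ds
     \sim\frac{y}{\ln y},\qquad
  \sum_{p\le y}\ln\frac{\ln y}{\ln p}
     =\int_2^y\frac{\pi(s)}{s\ln s}\,ds
     =O\Bigl(\frac{y}{\ln^2y}\Bigr).
\end{equation}

\subsection{The Core Modulus}

\noindent
The next statement is the decomposition from the comparison algorithm
in \cite[Section~3]{CDG23}. It is stated with $\varphi(d)$ in place of
the cycle length $d$ so that it also applies to recurrences.

\begin{propo}[after Czerwi\'nski et al.\ \cite{CDG23}]\label{prop:core}
Let $\mathcal D$ be a set of positive integers with
$\sum_{d\in\mathcal D}\varphi(d)\le n$. There is a positive integer $r$
with $\ln r=O((n\ln n)^{1/3})$ such that every $d\in\mathcal D$ either
divides $r$ or has the form $qm$, where $m$ divides $r$ and the prime
$q$ does not.
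\end{propo}

\begin{proof}
Assume that $n$ is large and let $\tau=(n\ln n)^{1/3}$.
As $\varphi(d)\ge\sqrt{d/2}$, all members of $\mathcal D$ are at most
$2n^2$. Call $d\in\mathcal D$ heavy if it has at least two prime factors
above $\tau$, counted with multiplicity. Then
$\varphi(d)\ge(\tau-1)^2$, so at most $n/(\tau-1)^2$ members are heavy.

Let $r$ be the product of the heavy members and of the largest power
$p^e\le2n^2$ of each prime $p\le\tau$. Then
\[
  \ln r\le\Bigl(\frac{n}{(\tau-1)^2}+\pi(\tau)\Bigr)\ln(2n^2)
       =O((n\ln n)^{1/3}).
\]
A member which is not heavy equals $m$ or $qm$, where $q>\tau$ and all
prime factors of $m$ are at most $\tau$. Here $m$ divides $r$.
If $q$ also divides $r$, then so does $qm$.
\end{proof}

\section{Matched Systems of Residue Classes}\label{sec:pairs}

\noindent
Pairs $(A_1,B_1),\ldots,(A_k,B_k)$ of residue classes form a
\emph{matched system} if
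\[
  A_i\cap B_j\neq\emptyset\iff i=j.
\]
The moduli of $A_i$ and $B_i$ are denoted by $a_i$ and $b_i$.
Suppose that all of them are at most $M$. If $A_i=B_i$ for all $i$, then
the classes are disjoint and $k\le M$. This section shows that in
general the largest $k$ is $M\cdot e^{(1+o(1))E(M)}$, where
\[
  E(M)=\tfrac94\cdot2^{2/3}\cdot\Lambda(M).
\]
Both directions use the parameter $y=(2\ln M)^{2/3}$, which satisfies
\begin{equation}\label{eq:y}
  \ln M=\frac{y^{3/2}}{2}\qquad\text{and}\qquad
  E(M)\sim\frac32\cdot\frac{y}{\ln y}.
\end{equation}

\subsection{A Large Matched System}

\noindent
An SVFA has to give an answer on every word. For this reason the
construction also describes the integers outside the intersections
$A_i\cap B_i$.

\begin{theorem}\label{th:system}
For every sufficiently large $M$ there are a number
$k\ge M\cdot e^{(1-o(1))E(M)}$, a partition of $\Z$ into sets
$\Yes,\No,X_1,\ldots,X_k$, and residue classes $A_1,B_1,\ldots,A_k,B_k$
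with moduli at most $M$ such that the following holds.

(a) $\Yes$ and $\No$ are unions of residue classes with moduli at
most $M$.

(b) $X_i=A_i\cap B_i\ne\emptyset$, $A_i\subseteq X_i\cup\Yes$ and
$B_i\subseteq X_i\cup\No$ for all $i$.

\noindent
In particular, the pairs $(A_i,B_i)$ form a matched system.
\end{theorem}

\begin{proof}
The idea is to specify an address by digits in several prime bases.
Some of these digits are votes, with $1$ standing for ``yes'' and $0$
for ``no''. The class $A_i$ does not check the votes $0$, because
changing them can only move the outcome towards ``yes''. Likewise
$B_i$ does not check the votes $1$. Both classes then have a smaller
modulus than the address itself.

Let $P$ be the set of primes $p$ with $y/\ln y<p\le y$, and let
\[
  t=|P|,\qquad \Pi=\prod_{p\in P}p,\qquad
  S=\Bigl\lfloor\frac{\ln M}{\ln y}\Bigr\rfloor,\qquad
  D=\lceil2\sqrt y\,\ln y\rceil.
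\]
Then $t\sim y/\ln y$, $S\sim t\sqrt y/2$ and $y^S\le M$. As $M$ is
large, all primes in $P$ exceed $4$. The primes up to $y/\ln y$
contribute $O(y\ln\ln y/\ln^2y)=o(t)$ to the first sum in
\eqref{eq:pnt2}. Therefore
\begin{equation}\label{eq:Pi}
  \ln\Pi=t\ln y-\sum_{p\in P}\ln\frac yp=t\ln y-(1+o(1))t.
\end{equation}

\medskip\noindent
\emph{Shapes and cells.}
For $j\ge1$, the $j$-th digit of $z\in\Z$ in base $p$ is
$\lfloor z/p^{j-1}\rfloor\bmod p$. Fixing the first $j$ digits is the
same as fixing $z$ modulo $p^j$. The digits $2,\ldots,p-1$ are called
neutral.

A \emph{shape} assigns to each $p\in P$ a depth $d_p\in\{1,\ldots,D\}$
and a vote $\sigma_p\in\{0,1\}$, subject to $\sum_pd_p\le S$.
A \emph{cell} of this shape is a residue class modulo $\prod_pp^{d_p}$
in which, for each $p\in P$, the first $d_p-1$ digits are neutral and
the $d_p$-th digit is $\sigma_p$. A shape has $\prod_p(p-2)^{d_p-1}$
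cells. Distinct cells are disjoint, since $d_p$ is the position of the
first digit which is not neutral.

For a cell $X$, let $A_X$ be the residue class obtained by dropping the
condition on the $d_p$-th digit for all $p$ with $\sigma_p=0$.
Let $B_X$ be obtained by dropping it for all $p$ with $\sigma_p=1$.
Then $A_X\cap B_X=X$. Let $\Pi_0$ and $\Pi_1$ be the products of the
primes with vote $0$ and vote $1$. The moduli of $A_X$ and $B_X$ are
\[
  a_X=\Pi_0^{-1}\prod_pp^{d_p}\le M\qquad\text{and}\qquad
  b_X=\Pi_1^{-1}\prod_pp^{d_p}\le M.
\]
The \emph{weight} of $X$ is $1/\max(a_X,b_X)$.

\medskip\noindent
\emph{The total weight.}
As $\Pi_0\Pi_1=\Pi$, the cells of one shape together have the weight
\begin{equation}\label{eq:shape}
  \prod_p\Bigl(1-\frac2p\Bigr)^{d_p-1}\cdot\Pi^{-1/2}\cdot
  \exp\bigl(-\tfrac12|\ln\Pi_0-\ln\Pi_1|\bigr).
\end{equation}
Since $1-2/p\ge e^{-4/p}$, the first factor is at least
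$\exp(-4S\ln y/y)=e^{-o(t)}$. For uniformly random votes,
$\ln\Pi_0-\ln\Pi_1$ has mean $0$ and variance at most $t\ln^2y$.
By Chebyshev's inequality, the last factor is at least
$\exp(-\sqrt t\ln y)=e^{-o(t)}$ for at least three quarters of the
$2^t$ choices of votes.

There are $\binom St$ vectors of $t$ positive integers with sum at most
$S$. The proportion in which a given entry exceeds $D$ is
\[
  \binom{S-D}{t}\Big/\binom St\le(1-D/S)^t\le e^{-Dt/S}\le y^{-2},
\]
where $S\le t\sqrt y$ was used. As $t\le y$, at least half of these
vectors are admissible as depths. Furthermore,
\[
  \binom St\ge\frac{(S-t)^t}{t!}
   =\Bigl(\frac{e\sqrt y}{2}\Bigr)^te^{o(t)}.
\]
By \eqref{eq:Pi} and \eqref{eq:shape}, the weight of all cells together
is at least
\[
  \Bigl(\frac{e\sqrt y}{2}\Bigr)^t\cdot2^t\cdot
  y^{-t/2}e^{t/2}\cdot e^{-o(t)}=e^{(3/2-o(1))t}.
\]

The \emph{profile} of a shape is the list $(u_j,v_j)_{1\le j\le D}$,
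where $u_j$ and $v_j$ count the primes of depth $j$ with vote $1$ and
with vote $0$, respectively. There are at most $(t+1)^{2D}=e^{o(t)}$
profiles. Fix a profile whose cells have the largest total weight, and
call its cells \emph{addresses}. By \eqref{eq:y},
\begin{equation}\label{eq:weight}
  \sum_{X\text{ address}}\frac{1}{\max(a_X,b_X)}\ge e^{(1-o(1))E(M)}.
\end{equation}
The fixed profile satisfies $\sum_j(u_j+v_j)=t$ and
$\sum_jj(u_j+v_j)\le S$.

\medskip\noindent
\emph{The remaining integers.}
Run the following procedure on $z\in\Z$. At the start, all primes in
$P$ are active. For $j=1,2,\ldots,D$, round $j$ has three steps.
\begin{enumerate}
\item Read the $j$-th digit of $z$ in base $p$ for every active $p$.
  Let $u$ be the number of digits $1$ and $v$ the number of digits $0$
  among them.
\item If $(u,v)\ne(u_j,v_j)$, then stop. The answer is ``yes'' if
  $u-v>u_j-v_j$ and ``no'' otherwise.
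\item Make every prime inactive whose digit was $0$ or $1$.
\end{enumerate}
The procedure passes through all rounds without an answer iff $z$ lies
in an address. Let $\Yes$ and $\No$ be the sets of integers with the
respective answer. These two sets and the addresses partition $\Z$.

If round $j$ is reached, then exactly $\sum_{h\ge j}(u_h+v_h)$ primes are
active in it. So the procedure reads at most $\sum_hh(u_h+v_h)\le S$
digits in total, and in each base it reads an initial segment of the
digits. The digits read on $z$ therefore define a residue class with
modulus at most $y^S\le M$, and the procedure behaves in the same way on
all members of this class. This proves~(a).

\begin{claim}\label{cl:sides}
Every address $X$ satisfies $A_X\setminus X\subseteq\Yes$ and
$B_X\setminus X\subseteq\No$.
\end{claim}

\noindent
Let $z\in A_X\setminus X$. Then there is a prime $p$ with $\sigma_p=0$
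for which the $d_p$-th digit of $z$ is not $0$. Let $j$ be the least
depth of such a prime. Before round $j$, the procedure reads the same
digits on $z$ as on the members of $X$. In round $j$, the only
difference is that one or more digits $0$ are replaced by other digits.
Thus $u\ge u_j$ and $v<v_j$, and the answer is ``yes''.
For $z\in B_X\setminus X$, the same argument gives a round with $u<u_j$
and $v\ge v_j$, and the answer is ``no''. So the claim holds.

\medskip\noindent
\emph{Turning weight into number.}
For each address $X$, let $w\ge1$ be the largest power of two with
$w\cdot\max(a_X,b_X)\le M$. For each of the $w$ residue classes $R$
modulo $w$, form the pair $(A_X\cap R,B_X\cap R)$. The modulus of $X$ is
odd, so these are residue classes with moduli $wa_X,wb_X\le M$ and with
the nonempty intersection $X\cap R$. Let $(A_i,B_i)$, $1\le i\le k$, be
all pairs formed in this way and let $X_i=A_i\cap B_i$.
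The sets $X_i$ partition the union of the addresses, and (b) follows
from Claim~\ref{cl:sides}. Finally, $w>M/(2\max(a_X,b_X))$, so
\eqref{eq:weight} gives the bound on $k$.
\end{proof}

\subsection{An Inequality for All Matched Systems}

\noindent
For $\lambda>0$ let
\[
  \theta_p=\frac{2}{\sqrt p\,(1-p^{-\lambda})},\qquad
  C_p=\max(1,\theta_p),\qquad C(\lambda)=\prod_pC_p.
\]
As $\theta_p$ tends to $0$, only finitely many factors differ from $1$.

\begin{theorem}\label{th:inequality}
Every matched system satisfies
$\sum_{i=1}^k(a_ib_i)^{-(1+\lambda)/2}\le C(\lambda)$ for all $\lambda>0$.
\end{theorem}

\begin{proof}
Choose $x_i\in A_i\cap B_i$ for each $i$, and let $W$ be the least
common multiple of all the moduli. Draw $z$ uniformly modulo $W$.
Independently of $z$ and of each other, the primes $p$ dividing $W$
receive random labels. For $j=0,1,2,\ldots$, each of the two labels
$(+,j)$ and $(-,j)$ has the probability $p^{-\lambda j-1/2}/C_p$.
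These probabilities add up to $\theta_p/C_p\le1$. The label $\infty$
has the remaining probability.

Let $\alpha_i$ and $\beta_i$ be the multiplicities of $p$ in $a_i$ and
$b_i$, and let $\mu_i=\max(\alpha_i,\beta_i)$. Say that $p$
\emph{admits} $i$ in the following three cases:
\begin{itemize}
\item the label is $\infty$ and $z\equiv x_i$ modulo $p^{\mu_i}$;
\item the label is $(+,j)$ with $j\ge\beta_i$, and $z\equiv x_i$ modulo
  $p^{\min(j,\mu_i)}$;
\item the label is $(-,j)$ with $j\ge\alpha_i$, and $z\equiv x_i$ modulo
  $p^{\min(j,\mu_i)}$.
\end{itemize}
Let $\mathcal E_i$ be the event that all primes dividing $W$ admit $i$.

These events are pairwise disjoint. Indeed, suppose that $p$ admits both
$i$ and $h$, and let $\nu=\min(\alpha_i,\beta_h)$. Then $\nu\le\mu_i$
and $\nu\le\mu_h$. If the label is $(+,j)$, then $\nu\le\beta_h\le j$.
If it is $(-,j)$, then $\nu\le\alpha_i\le j$. So in all cases
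$x_i\equiv z\equiv x_h$ modulo $p^\nu$. If both $\mathcal E_i$ and
$\mathcal E_h$ occur, this gives $x_i\equiv x_h$ modulo $\gcd(a_i,b_h)$.
Then $A_i$ meets $B_h$, and hence $i=h$.

Next it is shown that $p$ admits $i$ with probability at least
\begin{equation}\label{eq:local}
  p^{-(1+\lambda)(\alpha_i+\beta_i)/2}/C_p.
\end{equation}
Suppose first that $\alpha_i=\beta_i=\mu$. The label is $\infty$ or has
$j\ge\mu$ with probability
\[
  (1-\theta_p/C_p)+(\theta_p/C_p)\,p^{-\lambda\mu}\ge p^{-\lambda\mu}.
\]
For each of these labels the condition on $z$ holds with probability
$p^{-\mu}$, and \eqref{eq:local} follows.
If $\alpha_i>\beta_i$, then the label $(+,\beta_i)$ alone contributes
$p^{-(1+\lambda)\beta_i-1/2}/C_p$. This is at least \eqref{eq:local},
because $(1+\lambda)(\alpha_i-\beta_i)/2\ge1/2$.
If $\alpha_i<\beta_i$, the label $(-,\alpha_i)$ is used in the same way.

By the Chinese Remainder Theorem, the conditions for different primes
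are independent. Thus $\mathcal E_i$ has probability at least
$(a_ib_i)^{-(1+\lambda)/2}/C(\lambda)$. The probabilities of disjoint
events add up to at most~$1$, which proves the theorem.
\end{proof}

\begin{corollary}\label{co:pairs}
Every matched system with moduli at most $M$ satisfies
\[
  \sum_{i=1}^k\frac{1}{\sqrt{a_ib_i}}\le e^{(1+o(1))E(M)},
\]
where the $o(1)$ depends only on $M$. The largest such system has
$M\cdot e^{(1+o(1))E(M)}$ pairs.
\end{corollary}

\begin{proof}
By Theorem~\ref{th:inequality}, the sum is at most $M^\lambda C(\lambda)$.
Take $\lambda=2/(\sqrt y\ln y)$, so that $\lambda\ln M=y/\ln y$.
The inequality $1/(1-e^{-s})\le(1+s)/s$ for $s>0$ gives
\[
  \theta_p\le\sqrt{\frac yp}\cdot
    \Bigl(\frac{\ln y}{\ln p}+\frac{2}{\sqrt y}\Bigr).
\]
For $p\le y$ this is at most
$\sqrt{y/p}\cdot(\ln y/\ln p)\cdot(1+2/\sqrt y)$. For $y<p\le2y$ it is
at most $1+2/\sqrt y$. For $p>2y$ it is below $1$ when $y$ is large.
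By \eqref{eq:pnt2},
\[
  \ln C(\lambda)\le\frac12\sum_{p\le y}\ln\frac yp
   +\sum_{p\le y}\ln\frac{\ln y}{\ln p}+\frac{2\pi(2y)}{\sqrt y}
   =\Bigl(\frac12+o(1)\Bigr)\frac{y}{\ln y}.
\]
Together with \eqref{eq:y}, this gives the first statement.
Each term of the sum is at least $1/M$, so
$k\le M\cdot e^{(1+o(1))E(M)}$. Theorem~\ref{th:system} shows that this
is attained.
\end{proof}

\section{Self-Verifying Automata and their Determinisation}\label{sec:svfa}

\noindent
The bounds of the last section are now applied with $M$ close to
$n^{1/3}$. The constant $\gamma$ arises from
\begin{equation}\label{eq:gamma}
  \tfrac13E(n^{1/3})\sim\tfrac34\bigl(\tfrac23\bigr)^{2/3}\Lambda(n)
   =\gamma\Lambda(n).
\end{equation}
As in \cite{GP12,Ok12}, the witness language for the lower bound uses an
address to select a prime and then tests the input modulo this prime.
The gain comes from using the addresses of Theorem~\ref{th:system}.

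\begin{theorem}\label{th:lower}
$\ln\sv(n)\ge n^{1/3}\cdot e^{(\gamma-o(1))\Lambda(n)}$.
\end{theorem}

\begin{proof}
Let $M$ be a large integer and take the partition from
Theorem~\ref{th:system}. By Corollary~\ref{co:pairs}, it has
$k=M\cdot e^{(1+o(1))E(M)}$. Let $q_1,\ldots,q_k$ be the first $k$ primes
above $M$. As $k\ge M$, they are all $O(k\ln k)$.
Define $f:\Z\to\{0,1\}$ by
\[
  f(z)=1\iff z\in\Yes\text{, or }z\in X_i\text{ and }q_i\mid z
  \text{ for some }i.
\]
As yes classes take the classes from Theorem~\ref{th:system}(a) which
make up $\Yes$, together with the classes $A_i\cap q_i\Z$. As no classes
take those which make up $\No$, together with the classes
$B_i\cap(s+q_i\Z)$ for $0<s<q_i$. By Theorem~\ref{th:system}(b), the
function $f$ is $1$ on every yes class and $0$ on every no class, and
these classes cover $\Z$. The cycle automaton is therefore an SVFA for
$\{z\in\N:f(z)=1\}$. Its number of states is at most
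\begin{equation}\label{eq:size}
  1+M^2+\sum_{i=1}^kq_i(a_i+b_i)=O(Mk^2\ln k)=M^3\cdot e^{(2+o(1))E(M)}.
\end{equation}

The number $W=\lcm(1,\ldots,M)\cdot q_1\cdots q_k$ is a period of $f$.
The modulus of $X_i$ divides $\lcm(1,\ldots,M)$, so $X_i$ contains a
multiple $z$ of $q_i$. Then $z+W/q_i$ is also in $X_i$ and is not a
multiple of $q_i$. Thus $W/q_i$ is not a period. It follows that
$q_1\cdots q_k$ divides the least period, and every DFA for the language
has at least $2^k$ states.

Now fix $\varepsilon>0$. For large $n$ write $E=E(n^{1/3})$ and let
$M=\lfloor n^{1/3}e^{-(2/3+\varepsilon)E}\rfloor$. Then $E(M)\sim E$,
so \eqref{eq:size} is at most $n$, while
$k=n^{1/3}e^{(1/3-\varepsilon+o(1))E}$. As $\varepsilon$ is arbitrary,
\eqref{eq:gamma} completes the proof.
\end{proof}

\noindent
The upper bound shows that this construction cannot be improved in the
constant $\gamma$. It does not need the two languages to be
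complementary.

\begin{theorem}\label{th:upper}
$\ln\sep(n)\le n^{1/3}\cdot e^{(\gamma+o(1))\Lambda(n)}$.
\end{theorem}

\begin{proof}
Let $L$ and $H$ be disjoint and given by NFAs with at most $n$ states.
Apply Proposition~\ref{prop:chrobak} to both, with a common
$n_0=O(n^2)$. Call the classes for $L$ yes classes and those for $H$ no
classes. No yes class meets a no class, since they would then share a
number above $n_0$.

All distinct moduli together add up to at most $2n$. Let $r$ be the core
modulus which Proposition~\ref{prop:core} gives for them. A class whose
modulus does not divide $r$ has a modulus $qm$ with $q\nmid r$ and
$m\mid r$. It is said to \emph{belong} to $q$, and its \emph{shadow} is
the residue class modulo $m$ which contains it. Call $q$ \emph{needed}
if there are a yes class and a no class which both belong to $q$ and
whose shadows meet. Let $Q$ be the set of needed primes and $k=|Q|$.
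The plan is to show that a separator can ignore all other primes outside
the core, and that the needed primes give a matched system.

Replace every yes class which belongs to a prime outside $Q$ by its
shadow. Let $U$ be the union of the yes classes after this replacement.
Then $U$ contains all the original yes classes and has the period
$r\prod_{q\in Q}q$.

Furthermore, $U$ meets no no class. For suppose that $z$ lies in a no
class $B$ and in the shadow of a yes class $A$ which belongs to
$q\notin Q$. As $q$ is not needed, $B$ does not belong to $q$, and so
its modulus is coprime to $q$. By the Chinese Remainder Theorem, one can
change $z$ modulo $q$ while keeping it fixed modulo $r$ and modulo the
modulus of $B$. This gives a member of $A\cap B$, a contradiction.

So $L$ is separated from $H$ by a DFA which follows $L$ below $n_0$ and
follows $U$ from $n_0$ onwards. It has at most $n_0+r\cdot n^k$ states.
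The exponent of this number is at most
\begin{equation}\label{eq:dfa}
  k\ln n+O((n\ln n)^{1/3}).
\end{equation}

It remains to bound $k$. For each $q\in Q$, choose a yes class and a no
class which witness that $q$ is needed. Let $A_q$ and $B_q$ be their
shadows, with moduli $a_q$ and $b_q$. Then $A_q$ meets $B_q$.
Suppose that $z\in A_q\cap B_{q'}$ for some $q\ne q'$. Changing $z$
modulo $q$ and modulo $q'$, while keeping it fixed modulo $r$, gives a
number in a yes class and in a no class. This is impossible.
Hence the pairs $(A_q,B_q)$ form a matched system.

The numbers $qa_q$ are distinct moduli of yes classes and the numbers
$qb_q$ are distinct moduli of no classes. Therefore
\[
  \sum_{q\in Q}q(a_q+b_q)\le2n.
\]
If $k<4n^{1/3}$, then \eqref{eq:dfa} is already small enough. Otherwise
let $M'=16n/k^2$, so that $M'\le n^{1/3}$. At least $k/2$ members of $Q$
are at least $k/2$. At most $k/4$ of these have $a_q+b_q>M'$, because
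each such member contributes more than $8n/k$ to the sum. So at least
$k/4$ pairs have both moduli at most $M'$. Corollary~\ref{co:pairs},
applied to these pairs with $M=n^{1/3}$, gives
\[
  \frac{k^3}{64n}=\frac{k/4}{M'}\le e^{(1+o(1))E(n^{1/3})}.
\]
By \eqref{eq:gamma}, $k\le n^{1/3}e^{(\gamma+o(1))\Lambda(n)}$.
As $\ln n=e^{o(\Lambda(n))}$, the same bound holds for \eqref{eq:dfa}.
\end{proof}

\noindent
The two theorems and \eqref{eq:svsep} give the main result.

\begin{corollary}\label{co:main}
Both $\ln\ln\sv(n)$ and $\ln\ln\sep(n)$ are equal to
\[
  \frac{\ln n}{3}+\Bigl(\sqrt[3]{\tfrac{3}{16}}+o(1)\Bigr)
  \frac{(\ln n)^{2/3}}{\ln\ln n}.
\]
\end{corollary}

\section{Unambiguous Automata, Recurrences and Multiple Tilings}
\label{sec:ufa}

\noindent
A \emph{binary recurrence of order $n$} is a function $f:\N\to\{0,1\}$
with $f(z+n)=c_1f(z+n-1)+\ldots+c_nf(z)$ for all $z\in\N$, where
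$c_1,\ldots,c_n$ are complex constants. There are only finitely many
blocks of $n$ consecutive values, so $f$ is eventually periodic.
Its period means its least eventual period.

A multiset of integers of diameter at most $n$ is written, after a
translation, as a nonzero polynomial $F(x)=\sum_{j=0}^nF_jx^j$ with
$F_j\in\N$. A set $T\subseteq\Z$ with characteristic function $1_T$ is a
\emph{multiple tiling} by $F$ if $\sum_jF_j\cdot1_T(z-j)$ is the same
for all $z\in\Z$.

In this section $G$ stands for $G(n)=(n\ln^2n/4)^{1/3}$. This value is
chosen such that, by \eqref{eq:pnt},
\begin{equation}\label{eq:G}
  \sum_{p\le G}\sqrt{p-1}\sim\frac{2G^{3/2}}{3\ln G}\sim\sqrt n.
\end{equation}
The lower bound uses disjoint addresses, as in \cite{GP12,Ok12}.
To reach the best constant, the address of the prime $q$ gets a modulus
which is roughly proportional to $1/\sqrt q$.

\begin{theorem}\label{th:ufalower}
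For large $n$ there is a set $T\subseteq\Z$ whose least period is at
least $e^{(1-o(1))G}$ and which has the following properties.

(a) $T\cap\N$ is recognised by a UFA with at most $n$ states.

(b) $T$ is a multiple tiling by a multiset of diameter at most $n$.
\end{theorem}

\begin{proof}
Fix $\varepsilon\in(0,1)$. Let $Q$ be the set of primes $q$ with
$G/\sqrt{\ln G}<q\le(1-\varepsilon)G$, and let $R=\sum_{q\in Q}\sqrt q$.
By \eqref{eq:pnt} and \eqref{eq:G}, $R^2\sim(1-\varepsilon)^3n$ and
$\sum_{q\in Q}\ln q\sim(1-\varepsilon)G$.

Let $c=\lceil\ln G\rceil$. For $0\le i<c$, let $Q_i$ consist of those
$q\in Q$ for which $\sum_{p\in Q,\,p\le q}\sqrt p$ lies in the interval
$(iR/c,(i+1)R/c]$. As $\sqrt G=o(R/c)$, each $Q_i$ is nonempty and
$R_i=\sum_{q\in Q_i}\sqrt q$ is at most $R/c+\sqrt G=(1+o(1))R/c$.
Put $s_i=c\,|Q_i|$. Then
\[
  s_i\le\frac{cR_i}{\sqrt{\min Q_i}}=O\bigl(G/(\ln G)^{3/4}\bigr),
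\]
which is smaller than every prime in $Q$.

Let $\rho_i=\sqrt{\max Q_i/\min Q_i}\ge1$. The sets $Q_i$ are
consecutive, so $\sum_i(\rho_i-1)\le\prod_i\rho_i\le(\ln G)^{1/4}$ and
thus $\sum_i\rho_i=(1+o(1))c$. Using
$\sum_{q\in Q_i}q\le R_i\sqrt{\max Q_i}$, one obtains
\begin{equation}\label{eq:cost}
  \sum_i\sum_{q\in Q_i}qs_i\le c\sum_i\rho_iR_i^2\le(1+o(1))R^2\le n-1.
\end{equation}

Number the primes in $Q_i$ by $j=0,\ldots,|Q_i|-1$ and give the $j$-th
prime $q$ the address $X_q=i+cj+s_i\Z$. These addresses partition $\Z$.
Let $T$ be the union of the disjoint residue classes $X_q\cap q\Z$.
The number $W=\lcm(s_0,\ldots,s_{c-1})\prod_{q\in Q}q$ is a period of
$T$. Adding $W/q$ to a member of $X_q\cap q\Z$ gives a member of
$X_q\setminus T$. So every $q\in Q$ divides the least period, which is
therefore at least $e^{(1-\varepsilon-o(1))G}$.

For (a), take the cycle automaton with the yes classes $X_q\cap q\Z$ and
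the no classes $X_q\cap(s+q\Z)$ for $0<s<q$. It is unambiguous and has
at most $n$ states by \eqref{eq:cost}.

For (b), let
\[
  F(x)=\prod_i\Bigl((1+x+\ldots+x^{s_i-1})
       \prod_{q\in Q_i}(1+x^{s_i}+\ldots+x^{(q-1)s_i})\Bigr).
\]
Its degree is at most the left side of \eqref{eq:cost}. For $q\in Q_i$,
it has the factor $1+x+\ldots+x^{qs_i-1}$. Hence every residue class
modulo $qs_i$ is a multiple tiling by $F$, and so is the disjoint union
$T$. Letting $\varepsilon$ tend to $0$ completes the proof.
\end{proof}

\noindent
For the upper bound, matched systems are replaced by disjoint sets which
cannot be too small. The counting resembles the bound of Nisan and
Szegedy \cite{NS94} on the number of relevant variables of a Boolean
function of low degree. The size estimate is the uncertainty principle
of Donoho and Stark \cite{DS89}, whose short proof is included.

\begin{theorem}\label{th:recurrence}
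The period of a binary recurrence of order $n$ is at most $e^{(1+o(1))G}$.
\end{theorem}

\begin{proof}
Let $g:\Z\to\{0,1\}$ be the periodic function which agrees with the
recurrence at all large arguments. Write
$g(z)=\sum_{\zeta\in\Omega}c_\zeta\zeta^z$, where $\Omega$ is a finite
set of roots of unity and all $c_\zeta\ne0$. Since $g$ satisfies the
recurrence, every $\zeta\in\Omega$ is a root of its characteristic
polynomial, so $|\Omega|\le n$. Since $g$ has rational values, $\Omega$
is closed under algebraic conjugation. Thus the set $\mathcal D$ of the
orders of its members satisfies $\sum_{d\in\mathcal D}\varphi(d)\le n$.

Let $r$ be the core modulus for $\mathcal D$ from
Proposition~\ref{prop:core}. Let $Q$ be the set of primes which divide a
member of $\mathcal D$ and do not divide $r$. Then $r\prod_{q\in Q}q$ is
a period of $g$. For $q\in Q$ let
$s_q=\sum_{m:\,qm\in\mathcal D}\varphi(m)$. Then
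\begin{equation}\label{eq:budget}
  \sum_{q\in Q}(q-1)s_q\le n.
\end{equation}
Collecting, for each $q\in Q$, the roots whose order is a multiple of $q$
gives
\[
  g(z)=g_0(z\bmod r)+\sum_{q\in Q}g_q(z\bmod r,\;z\bmod q).
\]
The function $g_q$ is not zero, and its sum over the second argument is
always zero. So there are residues $w,w'$ modulo $q$ for which
$h_q(x)=g_q(x,w)-g_q(x,w')$ is not identically zero. Let $V_q$ be the
set of residues $x$ modulo $r$ with $h_q(x)\ne0$.

The function $h_q$ is a linear combination of at most $s_q$ distinct
exponentials $\xi^x$ with $\xi^r=1$. By the Vandermonde determinant, it
does not vanish at $s_q$ consecutive integers. Hence $|V_q|\ge r/s_q$.

By the Chinese Remainder Theorem, $h_q(x)$ is a difference of two values
of $g$, so it is $\pm1$ on $V_q$. Suppose that $x\in V_q\cap V_{q'}$
with $q\ne q'$. Fix $z\equiv x$ modulo $r$, fix $z$ modulo all other
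primes in $Q$, and vary it modulo $q$ and $q'$. Then $g$ takes values of
the form $v$, $v+h_q(x)$, $v+h_{q'}(x)$ and $v+h_q(x)+h_{q'}(x)$.
Two of these differ by $2$, which is impossible. So the sets $V_q$ are
disjoint and $\sum_{q\in Q}1/s_q\le1$. With \eqref{eq:budget}, the
Cauchy--Schwarz inequality gives
\[
  \sum_{q\in Q}\sqrt{q-1}\le\sqrt n.
\]

Let $\kappa=\ln G/\sqrt{G-1}$. The function $\ln s/\sqrt{s-1}$ is
positive for $s\ge2$ and decreases to $0$ for $s\ge5$. So for large $n$,
the term $\ln p-\kappa\sqrt{p-1}$ is nonnegative exactly for the primes
$p\le G$. Therefore
\begin{align*}
  \sum_{q\in Q}\ln q
   &\le\kappa\sqrt n+\sum_{q\in Q}\bigl(\ln q-\kappa\sqrt{q-1}\bigr)\\
   &\le\kappa\sqrt n+\sum_{p\le G}\bigl(\ln p-\kappa\sqrt{p-1}\bigr)
    =(1+o(1))G,
\end{align*}
by \eqref{eq:pnt}, \eqref{eq:G} and $\kappa\sqrt n=O(G)$.
Finally, $\ln r=O((n\ln n)^{1/3})=o(G)$.
\end{proof}

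\begin{corollary}\label{co:three}
Each of the following is $\exp\bigl((1+o(1))(n\ln^2n/4)^{1/3}\bigr)$:

(a) the worst-case size of the smallest DFA for a unary $n$-state UFA;

(b) the longest period of a binary recurrence of order $n$;

(c) the longest least period of a multiple tiling by a multiset of
diameter at most $n$.
\end{corollary}

\begin{proof}
The characteristic function of the language of an $n$-state UFA counts
the accepting runs. By the Cayley--Hamilton theorem for the transition
matrix, it is a binary recurrence of order $n$. By
Proposition~\ref{prop:chrobak}, it is periodic from some $n_0=O(n^2)$
onwards. So (a) and (b) follow from Theorems~\ref{th:ufalower}(a)
and~\ref{th:recurrence}.

For a multiple tiling $T$, subtracting the defining sums at $z$ and
$z+1$ gives a linear recurrence of order at most $n+1$ for $1_T$.
After zero coefficients at both ends are removed, it determines the
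values in both directions. Hence $1_T$ is periodic on all of $\Z$, and
(c) follows from Theorems~\ref{th:ufalower}(b) and~\ref{th:recurrence}.
\end{proof}

\section{Summary and Concluding Remarks}

\noindent
The core modulus, introduced in \cite{CDG23} to compare unary NFAs,
also bounds the periods of unary languages. This gave three results.

(1) Determinising a unary $n$-state SVFA, or separating two disjoint
unary $n$-state NFAs by a DFA, costs
$\exp(n^{1/3}e^{(\gamma+o(1))\Lambda(n)})$ states in the worst case.
This lies strictly between the lower bound of Geffert and Pighizzini and
the upper bound of Chrobak.

(2) The largest matched system of residue classes with moduli at most
$M$ has $M\cdot e^{(1+o(1))E(M)}$ pairs, whereas there are at most $M$
pairwise disjoint classes with such moduli.

(3) For unambiguous automata, binary recurrences and multiple tilings,
the sets which select the primes are disjoint. The exponent is then
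$(1+o(1))(n\ln^2n/4)^{1/3}$.

In (3) the exponent is known up to a factor $1+o(1)$. In (1) it is known
up to a factor $e^{o(\Lambda(n))}$, and no finer estimate is claimed here.

\end{document}
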